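\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
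\newcommand{\charF}{\operatorname{char}\F}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}
\title{Representability of Ternary Orthogonal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whittle classified the matroids that are representable over $\F_3$ and over any prescribed
further fields. Only six classes occur, and they are governed by the near-regular, dyadic and
sixth-root-of-unity partial fields. Geelen, and Jin and Kim, carried the cases of $\F_2$ and $\F_4$
over to orthogonal matroids, that is, to even delta-matroids. We show that the classification does
not extend to orthogonal matroids. Using a normal form, we find all representations of three ternary
orthogonal matroids with at most nine elements. The first is representable over every field other
than $\F_2$, but is not near-regular. The second is representable over every field other than $\F_2$
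and $\F_4$, and not over these two. The third is representable exactly when the characteristic is
neither $2$ nor $5$, so it is ternary and rational without being dyadic. It follows that at least ten
classes occur. Finally, for symplectic matroids of arbitrary rank Ganguly's method turns
representability into a flow problem, and shows that every finite set of primes containing $2$ is the
characteristic set of a binary symplectic matroid.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An alternating matrix $A$ with rows and columns indexed by $V$ singles out the subsets $S\subseteq V$
for which the principal submatrix $A[S]$ is nonsingular. These sets form an \emph{even
delta-matroid} \cite{Bouchet1988}. Equivalently, they form a Lagrangian \emph{orthogonal matroid}, a
Coxeter matroid of type $D_n$ \cite{BGW2003}, represented by the maximal isotropic subspace spanned by
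the rows of $[I\mid A]$. Ordinary matroids are a special case, so each theorem on matroid
representation raises the question of whether it holds for orthogonal matroids.

Two such theorems describe how representability over a small field interacts with representability
over other fields. Tutte \cite{Tutte1965} proved that a binary matroid is representable either over
every field or only in characteristic $2$. Whittle \cite{Whittle1995,Whittle1997} treated ternary
matroids. He showed that a ternary matroid is representable over $\Q$ exactly when it is dyadic, in
characteristic $2$ exactly when it is a sixth-root-of-unity matroid, and over all fields other than
$\F_2$ exactly when it is near-regular. Moreover, requiring representability over $\F_3$ and any other
fields produces only six classes. We recall the statements in Theorem~\ref{thm:whittle}. Later proofs
are due to Pendavingh and van Zwam \cite{PvZ2010} and to Baker and Lorscheid \cite{BL2020}.

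Parts of this theory are known for orthogonal matroids. Geelen \cite[Thm.~4.13]{Geelen1996} proved that
an orthogonal matroid that is representable over $\F_2$ and $\F_3$ is representable over every field.
Baker and Jin \cite{BakerJin2023} developed representations over partial fields. Jin and Kim
\cite{JinKim} then extended one of Whittle's results: an orthogonal matroid is representable over
$\F_3$ and $\F_4$ if and only if it is representable over the sixth-root-of-unity partial field. As far
as we know, it has remained open whether the rest of Whittle's classification extends. We show that it
does not.

\subsection{Main results}\label{subsec:main}

A counterexample has to meet two opposing demands. Its principal Pfaffians must vanish in the same
places over $\F_3$ and over a field of another characteristic, and yet enough of them must vanish to
control every representation. To manage both we use a normal form resembling the one that Ganguly \cite{Ganguly2026} used
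for graphical symplectic matroids. He normalizes a representation on a transversal that carries a
cycle matroid, using the uniqueness theorem of Brylawski and Lucas \cite{BrylawskiLucas1976}. Isotropy
then makes one row a nowhere-zero flow, small dependent sets give linear equations, and the remaining
minors are examined last. We apply his normalization and flow argument in Section~\ref{sec:symplectic}.

\begin{enumerate}
\item \emph{A normal form.} We build ternary orthogonal matroids $\cP(I,J)$ from the wheel with five
spokes by doubling some rim vertices (Definition~\ref{def:pentagon}). Every representation of
$\cP(I,J)$ can be scaled to a matrix described by one weight for each rim element. The matroid then
amounts to a list of linear conditions on the weights, together with the vanishing pattern of a single
quadratic form in five variables (Theorem~\ref{thm:normalform}).

\item \emph{Near-regularity.} The orthogonal matroid $\cP_1$, with eight elements, is representable
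over every field other than $\F_2$, and it is not near-regular (Theorem~\ref{thm:P1}).

\item \emph{Characteristic $2$.} The orthogonal matroid $\cP_2$, with nine elements, is
$\F$-representable if and only if $\F$ is neither $\F_2$ nor $\F_4$ (Theorem~\ref{thm:P2}). Thus, unlike
for matroids, $\F_4$ cannot be replaced by $\F_8$ or $\F_{16}$ in the theorem of Jin and Kim, even as a
sufficient condition.

\item \emph{Characteristic $\neq2$.} The orthogonal matroid $\cP_3$, with nine elements, is
$\F$-representable if and only if $\charF\notin\{2,5\}$ (Theorem~\ref{thm:P3}). It is ternary and
rational, but not dyadic.

\item \emph{The classification.} Each of the five parts of Theorem~\ref{thm:whittle} is false for
orthogonal matroids, and the six classes become at least ten (Theorem~\ref{thm:main}). We do not decide
every individual implication. In particular, we do not know whether representability over $\F_3$ and
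$\F_5$ implies being dyadic, although we show that the representations themselves need not lift
(Proposition~\ref{prop:nolift}).

\item \emph{Symplectic matroids.} If the isotropic subspace is not required to be maximal, even Tutte's
theorem fails. For a symplectic matroid built from two graphs, representability is equivalent to the
existence of a nowhere-zero solution of a linear system that generalizes Kirchhoff's law
(Theorem~\ref{thm:double}). Every finite set of primes containing $2$, and every cofinite set of
characteristics containing $0$ and $2$, is the characteristic set of a binary symplectic matroid
(Corollary~\ref{cor:charsets}).
\end{enumerate}

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the definitions and the statement of Whittle's theorem.
Section~\ref{sec:normal} introduces the matroids $\cP(I,J)$ and proves the normal form. The three
examples are analysed in Section~\ref{sec:examples}, and Section~\ref{sec:classes} draws the
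consequences for the classification. Section~\ref{sec:symplectic} treats symplectic matroids, and
Section~\ref{sec:open} lists some open problems. No proof depends on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $\F$ denotes an arbitrary field, and $\sd$ denotes symmetric difference. A square matrix
$A=(a_{uv})$ is \emph{alternating} if $A^T=-A$ and its diagonal is zero. Its principal Pfaffians satisfy
$(\Pf A[S])^2=\det A[S]$, with $\Pf A[\emptyset]=1$ and $\Pf A[S]=0$ for odd $|S|$. The sign of
$\Pf A[S]$ depends on an ordering of $S$. When the ordering matters we list the elements, as in
\begin{equation}\label{eq:pf4}
 \Pf A[h,u,v,w]=a_{hu}a_{vw}+a_{hv}a_{wu}+a_{hw}a_{uv}.
\end{equation}
For ordinary matroids our reference is \cite{Oxley2011}.

\subsection{Orthogonal matroids and their representations}

\begin{definition}[Orthogonal matroids]
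An \emph{orthogonal matroid} on a finite set $V$ is a nonempty family $\cD$ of subsets of $V$, called
\emph{feasible}, with the following property. If $X,Y\in\cD$ and $u\in X\sd Y$, then
$X\sd\{u,v\}\in\cD$ for some $v\in(X\sd Y)\setminus\{u\}$.
\end{definition}

For an alternating matrix $A$ indexed by $V$, the family
\[ \cD(A)=\{S\subseteq V:\ \Pf A[S]\neq0\} \]
is an orthogonal matroid \cite{Bouchet1988}.

\begin{definition}[Representations]\label{def:rep}
An orthogonal matroid $\cD$ is \emph{$\F$-representable} if $\cD=\{S\sd X:S\in\cD(A)\}$ for some
$X\subseteq V$ and some alternating matrix $A$ over $\F$. It is \emph{ternary} if it is
$\F_3$-representable. It is \emph{near-regular}, \emph{dyadic} or \emph{sixth-root-of-unity} if $A$ can
be chosen over $\Q(\alpha)$, $\Q$ or $\C$, respectively, with all nonzero principal Pfaffians in the
multiplicative group
\[ \Gamma_{\mathrm{nr}}=\langle-1,\alpha,1-\alpha\rangle,\qquad
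   \Gamma_{\mathrm{dy}}=\langle-1,2\rangle,\qquad\text{or}\qquad
   \Gamma_{6}=\langle e^{\pi i/3}\rangle . \]
Here $\alpha$ is an indeterminate.
\end{definition}

These are representations over partial fields in the sense of \cite{BakerJin2023,JinKim}. We need four
standard facts; see \cite{Bouchet1988,Geelen1996,BakerJin2023}.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $\emptyset\in\cD$, we may take $X=\emptyset$ in Definition~\ref{def:rep}. Indeed, $A[X]$ is
then nonsingular, and pivoting on $X$ gives an alternating matrix $A'$ with
$\Pf A'[S]=\pm\Pf A[S\sd X]/\Pf A[X]$. This also preserves the conditions on the three groups.
\item \emph{Scaling} the row and the column of $v$ by $c\neq0$ multiplies each $\Pf A[S]$ with $v\in S$
by $c$, so it does not change $\cD(A)$.
\item The bases of a matroid form an orthogonal matroid, which is $\F$-representable if and only if the
matroid is.
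\item Dyadic orthogonal matroids are $\F_5$-representable, and sixth-root-of-unity ones are
$\F_4$-representable. To see this, apply the ring homomorphisms $\Z[1/2]\to\F_5$ and
$\Z[e^{\pi i/3}]\to\F_4$.
\end{enumerate}

\subsection{Whittle's classification}

\begin{theorem}[Whittle \cite{Whittle1995,Whittle1997}]\label{thm:whittle}
Let $M$ be a ternary matroid.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $M$ is representable over $\Q$ if and only if it is representable over $\F_5$, if and only if it
is dyadic.
\item $M$ is representable over some field of characteristic $2$ if and only if it is representable
over $\F_4$, if and only if it is sixth-root-of-unity.
\item $M$ is representable over $\F_8$ if and only if it is representable over all fields with at least
three elements, if and only if it is near-regular.
\item $M$ is representable over $\F_7$ if and only if it is representable over $\F_{25}$, if and only if
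it is representable over $\C$.
\item For every set $\cF$ of fields there is $q\in\{2,3,4,5,7,8\}$ such that a ternary matroid is
representable over all fields in $\cF$ if and only if it is representable over $\F_q$.
\end{enumerate}
\end{theorem}

We use this theorem only for comparison.

\section{Doubled pentagons and the normal form}\label{sec:normal}

\subsection{The construction}

Indices in this section are read modulo $5$. Fix $K\subseteq\{1,\dots,5\}$. Put $V_i=\{i,i'\}$ for
$i\in K$ and $V_i=\{i\}$ otherwise, and let $V=\{h\}\cup V_1\cup\dots\cup V_5$. We call $h$ the
\emph{hub} and the $V_i$ the \emph{classes}.

\begin{definition}[Weightings]\label{def:weighting}
A \emph{weighting} over $\F$ is a map $t:V\setminus\{h\}\to\F$. We write $t_i=t(i)$ and $t_i'=t(i')$.
Its matrix $A_t$ is the alternating matrix on $V$ with
\begin{equation}\label{eq:normalform}
 a_{hv}=1\quad(v\neq h),\qquad\qquad a_{vw}=t(v)\quad(v\in V_i,\ w\in V_{i+1}),
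\end{equation}
and with $a_{vw}=0$ whenever $v$ and $w$ lie in the same class or in nonconsecutive classes.
\end{definition}

\begin{definition}[Doubled pentagons]\label{def:pentagon}
Let $I$ and $J$ be disjoint subsets of $\{1,\dots,5\}$, and let $K=I\cup J$. Define a weighting $\bar t$
over $\F_3$ by
\[ \bar t_i=1\quad(1\le i\le5),\qquad \bar t_i'=-1\quad(i\in I),\qquad \bar t_i'=0\quad(i\in J). \]
The \emph{doubled pentagon} $\cP(I,J)$ is the ternary orthogonal matroid $\cD(A_{\bar t})$. It has
$6+|I|+|J|$ elements.
\end{definition}

If the hub entries of an alternating matrix all equal $1$, then \eqref{eq:pf4} becomes linear:
\begin{equation}\label{eq:circulation}
 \Pf A[h,u,v,w]=a_{uv}+a_{vw}+a_{wu}.
\end{equation}
The only other Pfaffian with more than one term that we shall meet is the quadratic form
\begin{equation}\label{eq:T}
 T(y_1,\dots,y_5)=y_1y_3+y_2y_4+y_3y_5+y_4y_1+y_5y_2 .
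\end{equation}

\begin{definition}[Tests]\label{def:tests}
The \emph{tests} of a weighting $t$ are the following quantities.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $t(v)$, for $v\neq h$;
\item $t_i'-t_i$, for $i\in K$;
\item $t(v)+t(w)$, for $v\in V_i$ and $w\in V_{i+1}$;
\item $T(t(v_1),\dots,t(v_5))$, for $v_1\in V_1,\dots,v_5\in V_5$.
\end{enumerate}
\end{definition}

\begin{lemma}[Factorization]\label{lem:factor}
Every test is a principal Pfaffian of $A_t$, up to sign. Conversely, for each $S\subseteq V$, either
$\Pf A_t[S]=0$ for all weightings over all fields, or $\Pf A_t[S]$ is, up to sign, a product of tests
whose choice depends only on $S$.
\end{lemma}

\begin{proof}
For $v\in V_i$ and $w\in V_{i+1}$, equations \eqref{eq:normalform} and \eqref{eq:circulation} give
\[ \Pf A_t[v,w]=t(v),\qquad \Pf A_t[h,v,w,i+2]=t(v)+t(w), \]
and for $i\in K$ they give $\Pf A_t[h,i,i',i+1]=t_i'-t_i$. Let $v_i\in V_i$ and $y_i=t(v_i)$. Deleting
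$v_1,\dots,v_5$ in turn from the list $v_1,\dots,v_5$ leaves Pfaffians equal to $y_2y_4$, $-y_3y_5$,
$y_4y_1$, $-y_5y_2$ and $y_1y_3$. Expansion along the row of $h$ therefore yields
$\Pf A_t[h,v_1,\dots,v_5]=T(y_1,\dots,y_5)$. This proves the first claim. For the second, we may assume
that $|S|$ is even.

\emph{Step 1.} Suppose that $S$ meets every class at most once. If $h\notin S$, then $S$ misses a class,
so the pairs of elements of $S$ in consecutive classes form a disjoint union of paths. Such a graph has
at most one perfect matching. Hence $\Pf A_t[S]$ is zero or a signed product of tests (T1). Now let
$h\in S$. If $|S|=2$, the Pfaffian is $\pm1$, and if $|S|=6$, it is a test (T4) up to sign. If $|S|=4$,
the three classes met by $S$ have indices $i,i+1,i+2$ or $i,i+1,i+3$ for some $i$. By
\eqref{eq:circulation}, the Pfaffian is then a test (T3) or a test (T1), up to sign.

\emph{Step 2.} For general $S$, let $L=\{i\in K:\{i,i'\}\subseteq S\}$ and
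$S^-=S\setminus\{i':i\in L\}$. The set $S^-$ meets every class at most once. In $A_t[S]$, subtract row
and column $i$ from row and column $i'$, for every $i\in L$. This changes neither the Pfaffian nor the
entries indexed by $S^-$.

Rows $i$ and $i'$ of $A_t$ agree outside $V_{i+1}$, and they differ by the constant $t_i'-t_i$ on
$V_{i+1}$. If $i+1\in L$, the column operation clears the entry of the new row $i'$ in column $(i+1)'$.
So the new row $i'$ is zero, except for the entry $t_i'-t_i$ at the element of $S^-\cap V_{i+1}$, if
there is one. If $S^-\cap V_{i+1}=\emptyset$ for some $i\in L$, the Pfaffian vanishes. Otherwise these
elements are distinct for distinct $i\in L$, and expansion along the rows $i'$ gives
\[ \Pf A_t[S]=\pm\prod_{i\in L}(t_i'-t_i)\cdot\Pf A_t\Big[S^-\setminus\bigcup_{i\in L}V_{i+1}\Big]. \]
Step~1 applies to the last factor.
\end{proof}

\subsection{The normal form}

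A weighting $t$ over $\F$ \emph{realizes} $\cP(I,J)$ if the tests that vanish for $t$ are exactly those
that vanish for $\bar t$. The tests are homogeneous, so this property is unchanged when $t$ is
multiplied by a nonzero constant.

\begin{theorem}[Normal form]\label{thm:normalform}
The orthogonal matroid $\cP(I,J)$ is $\F$-representable if and only if some weighting over $\F$
realizes it. More precisely:
\begin{enumerate}
\item if $t$ realizes $\cP(I,J)$, then $\cD(A_t)=\cP(I,J)$;
\item every alternating matrix $A$ with $\cD(A)=\cP(I,J)$ can be scaled to $A_t$, for a weighting $t$
that realizes $\cP(I,J)$;
\item if the nonzero principal Pfaffians of $A$ lie in a subgroup $\Gamma\le\F^\times$ containing $-1$,
then so do the nonzero tests of this weighting.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:factor}, $\cD(A_t)=\cD(A_{\bar t})$ if and only if $t$ realizes $\cP(I,J)$. This gives
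(1).

For (2), note that a pair $\{u,v\}$ is feasible exactly when $a_{uv}\neq0$. So $A$ and $A_{\bar t}$ have
their zero entries in the same places. In particular $a_{hv}\neq0$ for all $v\neq h$. Scale each such $v$
by $a_{hv}^{-1}$, so that all hub entries become $1$.

It remains to show that, for $v\in V_i$, the entry $a_{vw}$ does not depend on $w\in V_{i+1}$. Suppose
that $V_{i+1}=\{w,w'\}$. Since $a_{ww'}=0$, equation \eqref{eq:circulation} gives
$\Pf A[h,v,w,w']=a_{vw}-a_{vw'}$. The same expression vanishes for $A_{\bar t}$, so $\{h,v,w,w'\}$ is not
feasible, and $a_{vw}=a_{vw'}$. Hence the scaled matrix is $A_t$ for some weighting $t$, which realizes
$\cP(I,J)$ by the first paragraph.

For (3), the scaling factors are inverses of principal Pfaffians, so they lie in $\Gamma$. Now use (R2)
and the first claim of Lemma~\ref{lem:factor}. Finally, the empty set is feasible in $\cP(I,J)$, so the
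opening statement follows from (1), (2) and (R1).
\end{proof}

\begin{remark}\label{rem:flow}
This is the orthogonal counterpart of the normal form in \cite[Thm.~3.8]{Ganguly2026}, for the graph
consisting of a single cycle. Label the columns of $[I\mid A]$ by $V\sqcup V^*$. The transversal
$(V\setminus\{h\})\cup\{h^*\}$ is a circuit, so it carries the cycle matroid of a cycle of length $|V|$.
The row of $h$ vanishes on this transversal. By isotropy, its other entries are the coefficients of the
linear relation among the columns of the transversal, that is, a nowhere-zero flow on the cycle. Our
scaling makes this flow constant. The equations $a_{vw}=a_{vw'}$ then take the place of the two-star
relations of \cite[Lemma~3.9]{Ganguly2026}.
\end{remark}

\section{Three doubled pentagons}\label{sec:examples}

We study
\[ \cP_1=\cP(\{1,2\},\emptyset),\qquad \cP_2=\cP(\{1\},\{4,5\}),\qquad \cP_3=\cP(\{1,2,3\},\emptyset). \]
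In each case we list the tests that vanish for $\bar t$, solve the resulting equations over $\F$, and
evaluate the other tests. The tests (T2) never vanish for $\bar t$. In a test (T4), we write $y_i$ for
the weight chosen from $V_i$.

\subsection{Near-regularity}

\begin{lemma}\label{lem:P1}
The weightings over $\F$ that realize $\cP_1$ are exactly those of the form
\[ t_1=t_3=x,\qquad t_2=t_5=y,\qquad t_1'=-y,\qquad t_2'=-x,\qquad t_4=-\frac{xy}{x+y}, \]
where $x,y\in\F$ satisfy $xy(x+y)(x^2+y^2)\neq0$.
\end{lemma}

\begin{proof}
For $\bar t$, no test (T1) vanishes, and the vanishing tests (T3) are
\[ t_5+t_1',\qquad t_1'+t_2,\qquad t_1+t_2',\qquad t_2'+t_3 . \]
We have $T=y_1(t_3+t_4)+y_2(t_4+t_5)+t_3t_5$. For $\bar t$ this is $2y_1+2y_2+1$ with
$y_1,y_2\in\{1,-1\}$, which vanishes in $\F_3$ only for $y_1=y_2=-1$.

Let $t$ realize $\cP_1$, and put $x=t_1$ and $y=t_2$. Then $x$, $y$ and $x+y$ are nonzero. The four
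linear equations give the stated values of $t_3,t_5,t_1',t_2'$. The vanishing test (T4) reads
\[ 0=-y(x+t_4)-x(t_4+y)+xy=-xy-(x+y)t_4, \]
which gives $t_4$.

Conversely, let $xy(x+y)\neq0$ and define $t$ by these formulas. The five equations above hold, and the
tests (T1) are nonzero. Both tests (T2) equal $-(x+y)$. The other tests (T3) are
\begin{gather*}
 t_5+t_1=t_1+t_2=t_2+t_3=x+y,\qquad t_1'+t_2'=-(x+y),\\
 t_3+t_4=\frac{x^2}{x+y},\qquad t_4+t_5=\frac{y^2}{x+y}.
\end{gather*}
Therefore $T=(y_1x^2+y_2y^2)/(x+y)+xy$. For $(y_1,y_2)=(x,y)$, $(-y,y)$ and $(x,-x)$, its values are
$x^2+y^2$, $y^2$ and $x^2$. So $t$ realizes $\cP_1$ if and only if $x^2+y^2\neq0$.
\end{proof}

\begin{theorem}\label{thm:P1}
The orthogonal matroid $\cP_1$ is $\F$-representable if and only if $|\F|>2$. It is not near-regular.
\end{theorem}

\begin{proof}
Over $\F_2$ we cannot have $xy(x+y)\neq0$. If $\charF\neq2$, take $x=y=1$. If $\charF=2$ and $|\F|>2$,
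take distinct nonzero $x$ and $y$; then $x^2+y^2=(x+y)^2\neq0$. The first claim follows from
Lemma~\ref{lem:P1} and Theorem~\ref{thm:normalform}.

Suppose that $\cP_1$ is near-regular. By (R1) and Theorem~\ref{thm:normalform}(3), it is realized by a
weighting over $\Q(\alpha)$ for which the tests $x$, $y$ and $x^2+y^2$ lie in $\Gamma_{\mathrm{nr}}$.
Then $z=x/y$ and $z^2+1$ lie in $\Gamma_{\mathrm{nr}}$. The only constants in this group are $\pm1$, and
$z=\pm1$ would give $z^2+1=2$. So $z$ is a nonconstant rational function, and it takes the value
$\sqrt{-1}$ at some point $\alpha_0$ of the Riemann sphere. Since $z$ has rational coefficients, its
values at $0$, $1$ and $\infty$ are rational or infinite. Hence $\alpha_0\notin\{0,1,\infty\}$. But
$z^2+1$ vanishes at $\alpha_0$, while the elements of $\Gamma_{\mathrm{nr}}$ have no zeros outside
$\{0,1,\infty\}$. This is a contradiction.
\end{proof}

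\subsection{Characteristic two}

\begin{lemma}\label{lem:P2}
Up to a nonzero constant factor, the weightings over $\F$ that realize $\cP_2$ are exactly those of the
form
\begin{gather*}
 t_1=x,\qquad t_2=t_5=1,\qquad t_3=-\frac1{1+x},\qquad t_4=\frac{x}{(1+x)^2},\\
 t_1'=-1,\qquad t_4'=t_5'=0,
\end{gather*}
where $x\in\F$ satisfies $x(1+x)(x^2+3x+1)\neq0$.
\end{lemma}

\begin{proof}
For $\bar t$, the vanishing tests (T1) and (T3) are
\[ t_4',\qquad t_5',\qquad t_4'+t_5',\qquad t_5+t_1',\qquad t_1'+t_2 . \]
When $t_2=1$, we have
\begin{equation}\label{eq:T2}
 T=y_1(t_3+y_4)+y_4+y_5(t_3+1).
\end{equation}
For $\bar t$ this equals $1+2y_4+2y_5$ if $y_1=1$, and $2y_5-1$ if $y_1=-1$, where $y_4,y_5\in\{0,1\}$.
So it vanishes in $\F_3$ exactly when $y_1=1$ and $(y_4,y_5)$ is $(0,1)$ or $(1,0)$.

Let $t$ realize $\cP_2$. Normalize $t_2=1$ and put $x=t_1$, so that $x(1+x)\neq0$. The linear equations
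give $t_4'=t_5'=0$, $t_1'=-1$ and $t_5=1$. By \eqref{eq:T2}, the two vanishing tests (T4) read
\[ (1+x)t_3+1=0,\qquad xt_3+(1+x)t_4=0 . \]
These give the stated values of $t_3$ and $t_4$.

Conversely, let $x(1+x)\neq0$ and define $t$ by these formulas. All the equations above hold, and the
other tests (T1) are nonzero. The tests (T2) are $-(1+x)$, $-t_4$ and $-1$. A test (T3) that involves
exactly one of $t_4'$ and $t_5'$ equals a nonzero test (T1). The remaining tests (T3) are
\begin{gather*}
 t_5+t_1=t_1+t_2=1+x,\qquad t_2+t_3=\frac{x}{1+x},\\
 t_3+t_4=-\frac1{(1+x)^2},\qquad t_4+t_5=\frac{x^2+3x+1}{(1+x)^2}.
\end{gather*}
For $y_1=x$, the value of \eqref{eq:T2} is $x/(1+x)$ at $(y_4,y_5)=(t_4,1)$ and $xt_3$ at
$(y_4,y_5)=(0,0)$. For $y_1=-1$, it is $1$ if $y_5=1$ and $-t_3$ if $y_5=0$, whatever $y_4$ is. These
values are nonzero. So $t$ realizes $\cP_2$ if and only if $x^2+3x+1\neq0$.
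\end{proof}

\begin{theorem}\label{thm:P2}
The orthogonal matroid $\cP_2$ is $\F$-representable if and only if $|\F|\notin\{2,4\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:P2} and Theorem~\ref{thm:normalform}, we must decide whether the polynomial
$x(1+x)(x^2+3x+1)$ takes a nonzero value on $\F$. It has degree $4$, so it does when $|\F|\ge5$. Over
$\F_3$ it is nonzero at $x=1$. In characteristic $2$ it equals $x^4+x$, which vanishes on $\F_2$ and on
$\F_4$.
\end{proof}

\subsection{Characteristic different from two}

\begin{theorem}\label{thm:P3}
The orthogonal matroid $\cP_3$ is $\F$-representable if and only if $\charF\notin\{2,5\}$. In that case
the weighting that realizes it is unique up to a constant factor, and is given by
\begin{equation}\label{eq:P3}
 (t_1,t_2,t_3,t_4,t_5)=(1,-2,1,-2,-2),\qquad (t_1',t_2',t_3')=(2,-1,2).
\end{equation}
\end{theorem}

\begin{proof}
For $\bar t$, no test (T1) vanishes, and the vanishing tests (T3) are
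\[ t_5+t_1',\quad t_1'+t_2,\quad t_2+t_3',\quad t_3'+t_4,\quad t_1+t_2',\quad t_2'+t_3 . \]
The solutions of these six equations are
\[ t_1=t_3=-t_2'=x,\qquad t_2=t_4=t_5=-t_1'=-t_3'=y, \]
and for any such weighting
\begin{equation}\label{eq:T3}
 T=(y_1+y)(y_3+y)+y(2y_2-y).
\end{equation}
The first summand is $(x+y)^2$ if $y_1=y_3=x$, and it is zero if $y_1$ or $y_3$ is a primed weight. The
second summand is $y^2$ if $y_2=t_2$, and it is $-y(2x+y)$ if $y_2=t_2'$. The weighting $\bar t$ has
$x=y=1$ in $\F_3$. So for $\bar t$ a test (T4) vanishes exactly when $y_2=t_2'$ and at least one of
$y_1,y_3$ is a primed weight.

If $t$ realizes $\cP_3$, then $x,y\neq0$, and these vanishing tests force $y=-2x$. After normalizing
$x=1$ we obtain \eqref{eq:P3}.

For the weighting \eqref{eq:P3}, all the required equations hold over every field. The tests (T1) lie in
$\{\pm1,\pm2\}$, and the tests (T2) equal $1$. The other tests (T3) equal $\pm1$, except for
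$t_4+t_5=-4$. By \eqref{eq:T3}, the other tests (T4) equal $1+4=5$, $0+4=4$ and $1+0=1$. So
\eqref{eq:P3} realizes $\cP_3$ if and only if $2$ and $5$ are nonzero in $\F$. Now apply
Theorem~\ref{thm:normalform}.
\end{proof}

With the elements in the order $h,1,1',2,2',3,3',4,5$, the matrix of \eqref{eq:P3} is
\[
\left[\begin{array}{rrrrrrrrr}
 0& 1& 1& 1& 1& 1& 1& 1& 1\\
-1& 0& 0& 1& 1& 0& 0& 0& 2\\
-1& 0& 0& 2& 2& 0& 0& 0& 2\\
-1&-1&-2& 0& 0&-2&-2& 0& 0\\
-1&-1&-2& 0& 0&-1&-1& 0& 0\\
-1& 0& 0& 2& 1& 0& 0& 1& 0\\
-1& 0& 0& 2& 1& 0& 0& 2& 0\\
-1& 0& 0& 0& 0&-1&-2& 0&-2\\
-1&-2&-2& 0& 0& 0& 0& 2& 0
\end{array}\right].
\]
None of its nonzero principal Pfaffians is divisible by $3$, and the one on $h,1,2,3,4,5$ equals $5$.

\section{The classes of ternary orthogonal matroids}\label{sec:classes}

For a set $\cF$ of fields, let $\cT(\cF)$ be the class of ternary orthogonal matroids that are
representable over every field in $\cF$.

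\begin{theorem}\label{thm:main}
Each of the statements \textup{(W1)--(W5)} is false for orthogonal matroids. There are at least ten
distinct classes $\cT(\cF)$. The near-regular orthogonal matroids form a proper subclass of those
representable over all fields with at least three elements.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:P3}, $\cP_3$ is representable over $\Q$ but not over $\F_5$. By (R4) it is not
dyadic, so (W1) fails. It is also representable over $\F_7$ and $\C$ but not over $\F_{25}$, so (W4)
fails.

By Theorem~\ref{thm:P2}, $\cP_2$ is representable over $\F_8$ and $\F_{16}$ but not over $\F_4$. By (R4)
it is not sixth-root-of-unity. So (W2) fails, and so does the first equivalence in (W3).

A near-regular matrix can be specialized to any field with at least three elements, by sending $\alpha$
to an element other than $0$ and $1$. By Theorem~\ref{thm:P1}, the resulting inclusion of classes is
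proper. So the second equivalence in (W3) fails as well.

To count classes we use four ternary matroids, regarded as orthogonal matroids by (R3). The matroids
$U_{2,4}$, $F_7^-$, $\mathrm{AG}(2,3)$ and $\mathrm{PG}(2,3)$ are $\F$-representable if and only if,
respectively, $|\F|\ge3$, $\charF\neq2$, $\F$ contains a root of $x^2-x+1$, and $\charF=3$
\cite[Appendix]{Oxley2011}. Together with Theorems~\ref{thm:P2} and~\ref{thm:P3}, this gives the
following table, in which a dot marks membership of $\cT(\cF)$.
\[
\begin{array}{l|cccccc}
\cF & U_{2,4} & F_7^- & \mathrm{AG}(2,3) & \mathrm{PG}(2,3) & \cP_2 & \cP_3\\ \hline
\{\F_2\}      &         &         &         &         &         &        \\
\{\F_4,\F_8\} & \bullet &         &         &         &         &        \\
\{\F_8\}      & \bullet &         &         &         & \bullet &        \\
\{\F_4\}      & \bullet &         & \bullet &         &         &        \\
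\{\F_{16}\}   & \bullet &         & \bullet &         & \bullet &        \\
\{\F_5\}      & \bullet & \bullet &         &         & \bullet &        \\
\{\Q\}        & \bullet & \bullet &         &         & \bullet & \bullet\\
\{\F_{25}\}   & \bullet & \bullet & \bullet &         & \bullet &        \\
\{\F_7\}      & \bullet & \bullet & \bullet &         & \bullet & \bullet\\
\{\F_3\}      & \bullet & \bullet & \bullet & \bullet & \bullet & \bullet
\end{array}
\]
The ten rows are distinct, whereas (W5) allows only six classes.
\end{proof}

\begin{remark}\label{rem:oriented}
Lee and Scobee \cite{LeeScobee1999} proved that every orientable ternary matroid is dyadic. This does
not extend either. The signs of the principal Pfaffians of a real representation of $\cP_3$ make it an
oriented orthogonal matroid in the sense of \cite{JinKim}.
\end{remark}

For matroids, the lifting method of Pendavingh and van Zwam \cite[Sec.~4.2]{PvZ2010} proves more than
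the implication from $\F_5$ to dyadic in (W1). It shows that every $\F_5$-representation of a ternary
matroid is, up to scaling, the reduction of a dyadic representation. For orthogonal matroids this
stronger statement already fails on six elements.

\begin{proposition}\label{prop:nolift}
The weighting $t=(1,1,1,3,3)$ over $\F_5$ realizes $\cP(\emptyset,\emptyset)$. No scaling of $A_t$ is the
reduction modulo $5$ of an alternating matrix whose nonzero principal Pfaffians lie in
$\Gamma_{\mathrm{dy}}$.
\end{proposition}

\begin{proof}
No test vanishes for $\bar t=(1,1,1,1,1)$. The same holds for $t$, whose tests (T3) are $2,2,4,1,4$ and
whose test (T4) is $13=3$.

Suppose that $A$ is a matrix of the excluded kind. Then $\cD(A)=\cP(\emptyset,\emptyset)$, so by
Theorem~\ref{thm:normalform} it scales to $A_s$, where all tests of $s$ lie in $\Gamma_{\mathrm{dy}}$. A
scaling that keeps the hub entries equal to $1$ multiplies all weights by one constant. Hence
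$s_{i+1}/s_i$ reduces to $t_{i+1}/t_i$ modulo $5$.

Both $\rho=s_{i+1}/s_i$ and $1+\rho$ lie in $\Gamma_{\mathrm{dy}}$. Three signed powers of $2$ with sum
zero are proportional to $1,1,-2$, so $\rho\in\{1,-2,-1/2\}$. These three numbers have the distinct
residues $1,3,2$ modulo $5$. Therefore $s=s_1\cdot(1,1,1,-2,-2)$, and its test (T4) is
$-7s_1^2\notin\Gamma_{\mathrm{dy}}$. This is a contradiction.
\end{proof}

\section{Symplectic matroids and double flows}\label{sec:symplectic}

For a maximal isotropic subspace, isotropy only says that the matrix $A$ is alternating, or symmetric in
the symplectic case. For a smaller subspace it imposes further equations. In this section we show that
these equations can select any characteristics we like.

Let $E$ be a finite set and $E^*$ a disjoint copy. A subset of $E\sqcup E^*$ is \emph{admissible} if it
contains no pair $\{e,e^*\}$. Let $H=[X\mid Z]$ be a matrix with $k$ independent rows and with columns
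indexed by $E\sqcup E^*$. If $XZ^T=ZX^T$, then $H$ is \emph{isotropic}, and the admissible $k$-sets with
independent columns are the bases of a \emph{symplectic matroid}, which $H$ \emph{represents}
\cite[Ch.~3]{BGW2003}. We use two known results.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If $H$ represents a symplectic matroid and $S$ is admissible, then $\rk H[S]$ is the maximum of
$|S\cap B|$ over all bases $B$ \cite[Lemma~3.1]{Ganguly2026}. Here $H[S]$ consists of the columns indexed
by $S$.
\item Let $G$ be a connected graph, and let $D$ be its oriented incidence matrix with the row of one root
vertex deleted. Every matrix with independent rows that represents the cycle matroid $M(G)$ over $\F$ has
the form $RD\Lambda$, with $R$ invertible and $\Lambda$ invertible and diagonal
\cite{BrylawskiLucas1976}.
\end{enumerate}

\begin{definition}[Double flows]\label{def:double}
Let $G_1$ and $G_2$ be connected graphs with the same edge set $E$, and let $D_1$ and $D_2$ be their
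incidence matrices as in (S2). A \emph{double flow} over $\F$ is a vector $\lambda\in\F^E$ with
\begin{equation}\label{eq:double}
 D_1\diag(\lambda)D_2^T=0 .
\end{equation}
Let $\cS(G_1,G_2)$ be the family of sets $B_1\cup B_2^*$, where $B_1$ and $B_2$ are disjoint and $B_j$ is
the edge set of a spanning tree of $G_j$.
\end{definition}

If $G_2$ has two vertices and all its edges are directed towards the root, then \eqref{eq:double} says
that $\lambda$ is a flow on $G_1$.

\begin{theorem}\label{thm:double}
Suppose that $(G_1,G_2)$ has a nowhere-zero double flow over some field. Then $\cS(G_1,G_2)$ is the family
of bases of a symplectic matroid. It is $\F$-representable if and only if there is a nowhere-zero double
flow over $\F$.
\end{theorem}

\begin{proof}
Let $D_j$ have $k_j$ rows. For a nowhere-zero double flow $\lambda$, the matrix
\[ H_\lambda=\left[\begin{array}{c|c} D_1&0\\ 0&D_2\diag(\lambda)\end{array}\right] \]
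has rank $k_1+k_2$, and it is isotropic by \eqref{eq:double}. Its admissible bases are the members of
$\cS(G_1,G_2)$. This proves the first claim and the sufficiency in the second.

Conversely, let $H$ be any representation over $\F$. By (S1), applied to $H$ and to a matrix $H_\lambda$
given by the hypothesis, these two matrices assign the same rank to every admissible set. Hence $H[E]$
represents $M(G_1)$ and has rank $k_1$, and $H[E^*]$ represents $M(G_2)$ and has rank $k_2$. Since $H$ has
rank $k_1+k_2$, the two column spaces are complementary. So row operations make $H$ block diagonal. By
(S2), further row operations turn the blocks into $D_1\Lambda_1$ and $D_2\Lambda_2$, with $\Lambda_1$ and
$\Lambda_2$ invertible and diagonal. Row operations preserve isotropy, which now reads
$D_1\Lambda_1\Lambda_2D_2^T=0$. The diagonal of $\Lambda_1\Lambda_2$ is the required double flow.
\end{proof}

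\begin{corollary}\label{cor:charsets}
Let $\Pi$ be either a nonempty finite set of primes, or a set consisting of $0$ and all but finitely many
primes. There is a symplectic matroid that is $\F$-representable if and only if $\charF\in\Pi$. In
particular, it is representable over $\F_2$ whenever $2\in\Pi$.
\end{corollary}

\begin{proof}
Let $N$ be the product of the primes in $\Pi$ in the first case, and of the primes outside $\Pi$ in the
second. Both graphs have the vertices $0,1,\dots,N$ and a root. With $\one_0,\dots,\one_N$ denoting unit
vectors, an edge from $a$ to $b$ has the column $\one_a-\one_b$, and an edge from $a$ to the root has the
column $\one_a$. We specify the edges by their columns.
\[
\begin{array}{ll|cc}
\text{edge}&&\text{column of }D_1&\text{column of }D_2\\ \hline
x_i&(1\le i\le N)&\one_0-\one_i&\one_0-\one_i\\
y_i&(1\le i<N)&\one_i&\one_{i+1}-\one_i\\
z_i&(1\le i<N)&\one_0-\one_i&\one_{i+1}\\
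s_i&(1\le i\le N)&\one_i&\one_0\\
f&&\one_0&\one_1\\
g&&\one_N&\one_N\\
e&(\text{second case only})&\one_0&\one_0
\end{array}
\]
Both graphs are connected. The entries of $D_1\diag(\lambda)D_2^T$ in the positions $(i,i)$, $(i,i+1)$ and
$(0,i+1)$, for $1\le i<N$, are
\[ \lambda(x_i)-\lambda(y_i),\qquad \lambda(y_i)-\lambda(z_i),\qquad \lambda(z_i)-\lambda(x_{i+1}). \]
The entries in the positions $(i,0)$ for $1\le i\le N$, $(0,1)$ and $(N,N)$ are
\[ \lambda(s_i)-\lambda(x_i),\qquad \lambda(f)-\lambda(x_1),\qquad \lambda(g)+\lambda(x_N). \]
All of these vanish exactly when $\lambda$ takes a common value $c$ on the edges $x_i,y_i,z_i,s_i,f$, and
$\lambda(g)=-c$. The only other entry that is not identically zero is in position $(0,0)$. It equals $Nc$
in the first case and $Nc+\lambda(e)$ in the second.

So a nowhere-zero double flow over $\F$ exists if and only if $N=0$ in $\F$ in the first case, and if and
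only if $N\neq0$ in $\F$ in the second. In both cases this means $\charF\in\Pi$. Since $\Pi$ is nonempty,
Theorem~\ref{thm:double} applies.
\end{proof}

Taking $\Pi=\{2,3\}$ gives a symplectic matroid that is representable over $\F_2$ and $\F_3$ and in no
other characteristic. By the theorems of Tutte and Geelen, no matroid and no Lagrangian orthogonal matroid
behaves in this way.

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} shows that Whittle's description of the ternary classes is specific to matroids.
It does not say what replaces that description for orthogonal matroids.

\begin{question}\label{q:five}
Is every orthogonal matroid that is representable over $\F_3$ and $\F_5$ dyadic? By
Proposition~\ref{prop:nolift}, a proof cannot simply lift the given representations.
\end{question}

\begin{question}\label{q:finite}
Are there only finitely many classes $\cT(\cF)$? Is there a ternary orthogonal matroid that is
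representable over $\Q$ but not in characteristic $p$, for some prime $p\ge7$?
\end{question}

\begin{question}\label{q:complex}
Is every ternary orthogonal matroid that is representable in some characteristic other than $3$ also
representable over $\C$? This holds for matroids by Theorem~\ref{thm:whittle}, and its analogue fails for
symplectic matroids by Corollary~\ref{cor:charsets}.
\end{question}

\end{document}
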